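\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A short proof of global solvability for FBSDEs\\ with diagonal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hua and Luo showed that, under sign conditions on the coefficients,
forward-backward stochastic differential equations (FBSDEs) with diagonal
generators of Lipschitz, quadratic or super-quadratic type are uniquely solvable
on every time interval and have a Lipschitz decoupling field. We derive their
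theorem from one Gronwall inequality, for the distance from the backward
increment to a segment determined by the forward increment. The argument runs on
the whole interval at once. It needs no local theory of coupled equations, no
characteristic BSDE, no comparison theorem for systems and no Malliavin calculus.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30.

\section{Introduction}

An FBSDE with a diagonal generator, started at time $t$ from $\xi$, is a system
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
X_s&=\xi+\int_t^s b(r,X_r,Y_r)\,dr+\int_t^s\sigma_r\,dW_r,\\
Y^i_s&=h^i(X_T)+\int_s^T f^i(r,X_r,Y_r,Z^i_r)\,dr-\int_s^T Z^i_r\,dW_r,
\qquad i=1,\dots,n,
\end{aligned}\right.
\end{equation}
on $[t,T]$. Here $X$ is scalar, and $f^i$ sees only the $i$th row of $Z$.

With Lipschitz coefficients, coupled equations are well posed on short intervals
but need not be on long ones, as Antonelli \cite{An} showed. Global results have
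come from PDE methods (Ma--Protter--Yong \cite{MPY}), from continuation under an
inner-product monotonicity condition (Hu--Peng \cite{HP95}, Peng--Wu \cite{PW}),
and from Lipschitz bounds on a \emph{decoupling field}, that is, a random function
$u$ with $Y_s=u(s,X_s)$ (Ma--Wu--Zhang--Zhang \cite{MWZZ}, Fromm--Imkeller
\cite{FI}).

Hua and Luo \cite[Theorem 3.6]{HL} took the last route and solved \eqref{fbsde}
for arbitrary $T$ under order conditions on $b$, $f$ and $h$. Their proof begins
with three local existence theorems for coupled equations, one for each type of
growth in $Z$ \cite{MY,LT,KLT}. The third of these rests on Malliavin calculus.
They show that the difference $\Delta X$ of two forward solutions never vanishes,
derive a Riccati-type BSDE for $\Delta Y/\Delta X$, and bound it by two comparison
theorems for systems \cite{HP06,Luo}. They then paste local solutions, which in
the quadratic case requires a further uniform bound on $Y$ as in \cite{HT}. We
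are not aware of another proof.

In this paper we prove the same theorem, in all three cases, by a direct
estimate. Their bound on the quotient says that $\Delta Y^i_s$ lies on the segment
from $0$ to $\ell_s\Delta X_s$, where $\ell$ solves a linear ODE. We estimate the
\emph{distance} to this segment. Unlike the quotient, the distance is integrable
from the outset, so no local theory is needed to get started. It obeys a linear
Gronwall inequality, even for processes that solve the equation only up to an
error (Lemma \ref{key}).

This simplifies the proof in three ways. First, the one inequality gives
existence, uniqueness and the decoupling field. Second, the only BSDEs we have to
solve are scalar and uncoupled. Third, the quadratic case needs no argument of its
own: it is the Lipschitz case with $L^\infty$ in place of $L^2$. The extensions
and applications in Sections 4--6 of \cite{HL} are not discussed here.

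Several ingredients are borrowed. The segment and the ODE come from \cite{HL},
which builds on \cite{MWZZ}. Freezing $y$ and changing measure separately for each
component follows Hu--Tang \cite{HT}. Adding a multiple of $y^i$ to a
quasi-monotone function is a standard device for cooperative systems. We pass from
an a priori estimate to existence by the method of continuation \cite{HP95,PW};
Keyworth \cite{Ke} recently combined it with a fixed point formulation in the
backward variable, under inner-product monotonicity. Truncation of a
super-quadratic generator is used in \cite{Ri,CN,KLT}, and bounding $Z$ through a
deterministic Lipschitz decoupling field appears in \cite{FI}. What we believe to
be new is Lemma \ref{key}, which makes continuation available under the order
conditions of \cite{HL}.

Section 2 fixes notation and states the classical facts we use. Section 3 contains
the assumptions, the estimate and the theorem.

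\section{Preliminaries}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$, with augmented
filtration $(\F_s)_{0\le s\le T}$ and $T<\infty$. Vectors are ordered
componentwise, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_p$ is the norm of
$L^p(P)$. A quotient with denominator zero is set to $0$. For processes on $[t,T]$
and $p\in\{2,\infty\}$ we write
\begin{itemize}
\item $\cS^p$ for the Banach space of continuous adapted processes with
$\|Y\|_{\cS^p}:=\|\sup_s|Y_s|\|_p<\infty$;
\item $\cH^2$ for the space of progressive processes with
$E\int_t^T|Z_s|^2ds<\infty$.
\end{itemize}

We quote three facts. The first two concern the \emph{scalar} BSDE
\[
Y_s=\eta+\int_s^T g(r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dW_r,
\]
where $g$ is progressive and $\eta$ is $\F_T$-measurable.
\begin{itemize}
\item[\textbf{(F1)}] (\cite{PP}; \cite[Chapter 4]{Zh}.) If $g$ is uniformly
Lipschitz in $(y,z)$, and $\eta$ and $\int_t^T|g(r,0,0)|dr$ belong to $L^2$, there
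is a unique solution in $\cS^2\times\cH^2$.
\item[\textbf{(F2)}] (\cite{Ko}; \cite[Chapter 7]{Zh}.) If $\eta$ and
$g(\cdot,0,0)$ are bounded and, for some constant $L$,
\[
|g(r,y,z)-g(r,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|,
\]
there is a unique solution in $\cS^\infty\times\cH^2$, and $\int Z\,dW$ is a BMO
martingale.
\item[\textbf{(F3)}] (\cite[Theorem 2.3]{Ka} and Girsanov's theorem.) If
$\int_t^\cdot\beta\,dW$ is a BMO martingale, its stochastic exponential at $T$ is
the density of a probability $Q\sim P$. We have $Q=P$ on $\F_t$, and
$W-\int_t^\cdot\beta\,dr$ is a $Q$-Brownian motion on $[t,T]$.
\end{itemize}

For $Q$ as in (F3) we shall use the inequality
\begin{equation}\label{max}
\Big\|\sup_s E^Q\big[|\zeta|\,\big|\,\F_s\big]\Big\|_p\le c\,\|\zeta\|_p .
\end{equation}
For $p=\infty$ it holds with $c=1$, whatever $\beta$ is. For $p=2$ and
$|\beta|\le L$ it holds with $c=c(L,T)$. Indeed, Bayes' rule and H\"older's
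inequality give $E^Q[|\zeta|\,|\,\F_s]\le e^{L^2T}E[|\zeta|^{3/2}\,|\,\F_s]^{2/3}$,
and Doob's inequality in $L^{4/3}$ applies.

\section{FBSDEs with diagonal generators}

The assumptions are those of \cite{HL}. Fix $K>0$. The inequalities are required
for all $s\in[0,T]$, $x,x'\in\R$, $y,y'\in\R^n$ and $z,z'\in\R^{n\times d}$.
\begin{itemize}
\item[\textbf{(H)}] The coefficients $b,\sigma,f$, with values in $\R,\R^d,\R^n$,
are progressive, $h$ is $\F_T$-measurable, $f^i(s,x,y,z)=f^i(s,x,y,z^i)$, and
\[
|b(s,x,y)-b(s,x',y')|\le K(|x-x'|+|y-y'|),\qquad |h(x)-h(x')|\le K|x-x'|.
\]
\item[\textbf{(A1)}] We have $\sigma\in\cH^2$, the variables $h(0)$ and
$\int_0^T(|b(s,0,0)|+|f(s,0,0,0)|)ds$ belong to $L^2$, and
\[
|f(s,x,y,z)-f(s,x',y',z')|\le K(|x-x'|+|y-y'|+|z-z'|).
\]
\item[\textbf{(A2)}] We have $\sigma\in\cH^2$, $h$ is bounded,
$|b(s,x,y)|\le K(1+|x|+|y|)$, $|f(s,x,y,z)|\le K(1+|y|+|z|^2)$, and
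\[
|f(s,x,y,z)-f(s,x',y',z')|\le K(|x-x'|+|y-y'|)+K(1+|z|+|z'|)|z-z'|.
\]
\item[\textbf{(A3)}] All coefficients are deterministic, $|\sigma|\le K$,
$|b(s,x,y)|\le K(1+|x|+|y|)$, $\int_0^T|f(s,0,0,0)|^2ds<\infty$, and for some
non-decreasing $\rho:\R_+\to\R_+$,
\begin{align*}
&|f(s,x,y,z)-f(s,x',y,z)|\le K|x-x'|\qquad\text{if }|z|\le 8K^2\sqrt{dn},\\
&|f(s,x,y,z)-f(s,x,y',z')|\le K|y-y'|+\rho(|z|\vee|z'|)|z-z'|,\\
&|f(s,x,y,z)-f(s,x',y,z)-f(s,x,y',z')+f(s,x',y',z')|\\
&\hspace{5cm}\le K|x-x'|(|y-y'|+|z-z'|).
\end{align*}
\end{itemize}
The order conditions are as follows.
\begin{itemize}
\item[\textbf{(M1)}] $f^i$ is non-decreasing in $y^j$ for $j\ne i$.
\item[\textbf{(M2)}] Either (i) $b$ is non-increasing in $y$, and $f$ and $h$ are
non-decreasing in $x$; or (ii) $b$ is non-decreasing in $y$, and $f$ and $h$ are
non-increasing in $x$.
\end{itemize}
A \emph{solution} is a triple $(X,Y,Z)\in\cS^2\times\cS^2\times\cH^2$ satisfying
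\eqref{fbsde}, with $Y$ bounded under (A2) and $Z$ bounded under (A3).

\begin{remark}
Two points of wording in \cite{HL} deserve a comment. The alternative in (M2) is
the same at all times, as it is in their proof. This is necessary: for $n=1$,
$T=2$, $\sigma=h=0$, $b=y1_{\{s\le1\}}$ and $f=x1_{\{s>1\}}$, a solution started
from $x$ at time $0$ would satisfy $EX_1=x+EX_1$. Also, their condition
$Z\in\cS^\infty$ under (A3) has to be read as boundedness without continuity, since
$Z=\sigma$ when $b=f=0$ and $h(x)=x$.
\end{remark}

Let $\ell$ solve the linear equation
\begin{equation}\label{ell}
\ell_s=K+\int_s^T\big(K+K^2\ell_r+(n+1)K\ell_r\big)\,dr .
\end{equation}
It is positive and decreasing, and $\ell_0\le K(1+T)e^{(K+n+1)KT}$.

\paragraph{Two reductions.}
Passing from $X$ to $-X$ replaces the coefficients by $-b(s,-x,y)$, $-\sigma$,
$f(s,-x,y,z)$ and $h(-x)$. This exchanges the alternatives in (M2) and preserves
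the other assumptions. So we assume (M2)(i).

Under (A3), apply the inequalities for $f$ to matrices that vanish outside row $i$.
The first at $z=0$ and the third with $(y',z')=(y,0)$ show that
$f^i(s,\cdot,y,z^i)$ is Lipschitz with constant $K(1+|z^i|)$. Given a continuous
function $\kappa>0$ on $[0,T]$, let $\pi_s$ be the projection of $\R^d$ onto the
ball $\{|z|\le\kappa_s\}$, and put
\[
f^i_\kappa(s,x,y,z^i)=f^i(s,x,y,\pi_sz^i).
\]
With $f_\kappa$ in place of $f$, conditions (H), (M1) and (M2) still hold, and (A1)
holds with a larger constant. \emph{Under (A3) we replace $f$ by $f_{K\ell}$, and
drop the requirement that $Z$ be bounded, until Step 3 of the proof of Theorem
\ref{main}.} In all three cases we now have, with the original $K$,
\begin{equation}\label{lip}
|f^i(s,x,y,z^i)-f^i(s,x',y',z^i)|\le (K+K^2\ell_s)|x-x'|+K|y-y'|.
\end{equation}
Put $p=\infty$ under (A2) and $p=2$ otherwise, and write $\|\cdot\|$ for
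$\|\cdot\|_{\cS^p}$.

\paragraph{The frozen system.}
Fix $t\in[0,T]$. An \emph{input} is a pair $(\xi,y)$, where $\xi\in L^2(\F_t)$ and
$y\in\cS^p$ is $\R^n$-valued. Given an input, consider
\begin{equation}\label{frozen}
\left\{\begin{aligned}
X_s&=\xi+\int_t^s b(r,X_r,y_r)\,dr+\int_t^s\sigma_r\,dW_r,\\
Y^i_s&=h^i(X_T)+\int_s^T\big(f^i(r,X_r,y_r,Z^i_r)+Ky^i_r-KY^i_r\big)dr
-\int_s^TZ^i_r\,dW_r .
\end{aligned}\right.
\end{equation}
The first line is a Lipschitz SDE and determines $X\in\cS^2$. The second then
consists of $n$ separate scalar BSDEs, each uniquely solvable in
$\cS^p\times\cH^2$ by (F1) or (F2). Set $\Phi_\xi(y)=Y$. The solutions of
\eqref{fbsde} correspond one-to-one to the fixed points of
$\Phi_\xi:\cS^p\to\cS^p$.

Take two inputs $(\xi,y)$ and $(\xi',y')$, and let $\Delta$ denote the difference
of corresponding quantities in \eqref{frozen}. Changing the arguments
$x,y^1,\dots,y^n,z^i$ one at a time and forming difference quotients, we write
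\begin{gather*}
\Delta h^i=h^i_1\Delta X_T,\qquad
\Delta b=b_1\Delta X+\sum_jb_2^j\Delta y^j,\\
\Delta f^i+K\Delta y^i
=f^i_1\Delta X+\sum_jf_2^{ij}\Delta y^j+\langle f_3^i,\Delta Z^i\rangle .
\end{gather*}
Here $f_3^i$ is the increment of $f^i$ in its last argument multiplied by
$\Delta Z^i/|\Delta Z^i|^2$. The extra $K$ is included in $f_2^{ii}$, which
therefore lies in $[0,2K]$. By (H), \eqref{lip}, (M1) and (M2)(i),
\begin{equation}\label{signs}
\begin{gathered}
|b_1|\le K,\qquad -K\le b_2^j\le0,\qquad 0\le h_1^i\le K,\\
0\le f_1^i\le K+K^2\ell,\qquad f_2^{ij}\ge0,\qquad \sum_jf_2^{ij}\le(n+1)K .
\end{gathered}
\end{equation}
If $p=2$, then $f_3^i$ is bounded independently of the inputs. If $p=\infty$, then
$|f_3^i|\le K(1+|Z^i|+|Z^{\prime i}|)$, so $\int f_3^i\,dW$ is BMO by (F2). In both
cases (F3) with $\beta=f^i_3$ gives a measure $Q^i$ that satisfies \eqref{max},
with $c$ independent of the inputs. We write $E^i_s=E^{Q^i}[\,\cdot\,|\F_s]$. The
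constants $C,C_0,C_1,C_2$ below depend only on $n,K,T$ and $c$.

\begin{lemma}\label{rep}
For any two inputs and $s\in[t,T]$,
\begin{equation}\label{formula}
\Delta Y^i_s=E^i_s\Big[e^{-K(T-s)}h_1^i\Delta X_T
+\int_s^Te^{-K(r-s)}\Big(f_1^i\Delta X_r+\sum_jf_2^{ij}\Delta y^j_r\Big)dr\Big].
\end{equation}
Moreover, $\Phi_\xi$ is Lipschitz on $\cS^p$, with a constant $C_1$.
\end{lemma}

\begin{proof}
Since $d\Delta X=\Delta b\,ds$, Gronwall's inequality gives
$\sup|\Delta X|\le C(|\Delta\xi|+\sup|\Delta y|)$. The process
\[
e^{-Ks}\Delta Y^i_s
+\int_t^se^{-Kr}\Big(f_1^i\Delta X_r+\sum_jf_2^{ij}\Delta y^j_r\Big)dr
\]
has differential $e^{-Ks}\Delta Z^i_s(dW_s-f_3^i\,ds)$, so it is a local martingale
under $Q^i$. It is dominated by $C(|\Delta\xi|+\sup|\Delta y|+\sup|\Delta Y|)$.
This variable is $Q^i$-integrable, by \eqref{max} and because $Q^i=P$ on $\F_t$.
Hence the process is a martingale, which is \eqref{formula}. If $\xi=\xi'$, it
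follows that $|\Delta Y^i_s|\le CE^i_s[\sup|\Delta y|]$, and \eqref{max} gives the
Lipschitz bound.
\end{proof}

We come to the main estimate. For two inputs, define
\[
I_s=\{q\,\Delta X_s:0\le q\le\ell_s\},\qquad
D_s=\max_j\operatorname{dist}(\Delta y^j_s,I_s).
\]
The process $D$ is continuous and adapted. Since $0\in I_s$, we have
$D\le|\Delta y|$, and so $D\in\cS^p$.

\begin{lemma}\label{key}
For any two inputs and any $\theta\in[0,1]$,
\begin{equation}\label{est1}
\|D\|\le C\,\|\Delta y-\theta\Delta Y\|.
\end{equation}
If $\xi=\xi'$, then also
\begin{equation}\label{est2}
\|\Delta y\|\le C_2\,\|\Delta y-\theta\Delta Y\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $q^j=(\Delta y^j/\Delta X)^+\wedge\ell$, so that $q^j\Delta X$ is the point of
$I$ nearest to $\Delta y^j$. Then
\begin{equation}\label{split}
\Delta y^j=q^j\Delta X+\varepsilon^j,\qquad
0\le q^j\le\ell,\qquad|\varepsilon^j|\le D.
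\end{equation}
The forward equation becomes
$\frac{d}{dr}\Delta X=(b_1+\sum_jb_2^jq^j)\Delta X+\sum_jb_2^j\varepsilon^j$. For
$s\le r$ put
\[
\Gamma_{s,r}=\exp\int_s^r\Big(b_1-K+\sum_jb_2^jq^j\Big)dv .
\]
By \eqref{signs}, $0<\Gamma_{s,r}\le1$. Variation of constants therefore gives
\begin{equation}\label{forward}
e^{-K(r-s)}\Delta X_r=\Gamma_{s,r}\Delta X_s+R_{s,r},\qquad
|R_{s,r}|\le nK\int_s^TD_v\,dv .
\end{equation}
Put $a^i=f_1^i+\sum_jf_2^{ij}q^j$. By \eqref{signs} and \eqref{ell},
\begin{equation}\label{weights}
h_1^i\ge0,\qquad a^i\ge0,\qquad h_1^i+\int_s^Ta^i_r\,dr\le\ell_s .
\end{equation}
Inserting \eqref{split} and \eqref{forward} into \eqref{formula}, we get
\begin{align*}
\Delta Y^i_s
&=\Delta X_s\,E^i_s\Big[h_1^i\Gamma_{s,T}+\int_s^Ta^i_r\Gamma_{s,r}\,dr\Big]\\
&\quad+E^i_s\Big[h_1^iR_{s,T}+\int_s^T\Big(a^i_rR_{s,r}
+e^{-K(r-s)}\sum_jf_2^{ij}\varepsilon^j_r\Big)dr\Big].
\end{align*}
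By \eqref{weights}, the first term belongs to $I_s$, and the second is at most
$C_0E^i_s\int_s^TD_r\,dr$ in absolute value, where $C_0=nK\ell_0+(n+1)K$. Since
$\theta I_s\subset I_s$, it follows that for $t\le v\le s\le T$,
\[
D_s\le|\Delta y_s-\theta\Delta Y_s|+C_0\sum_iE^i_s\int_v^TD_r\,dr .
\]
Take the supremum over $s\in[v,T]$, and apply \eqref{max} and Minkowski's
inequality. The bounded function $m(v)=\|\sup_{v\le s\le T}D_s\|_p$ satisfies
\[
m(v)\le\|\Delta y-\theta\Delta Y\|+ncC_0\int_v^Tm(r)\,dr,
\]
and Gronwall's inequality gives \eqref{est1}.

If $\xi=\xi'$, then \eqref{forward} with $s=t$ gives $\|\Delta X\|\le C\|D\|$. Hence
$\|\Delta y\|\le C\|D\|$ by \eqref{split}, and \eqref{est2} follows.
\end{proof}

We can now prove the theorem of Hua and Luo \cite[Theorem 3.6]{HL}.

\begin{theorem}\label{main}
Assume (H), (M1), (M2) and one of (A1)--(A3). For every $t\in[0,T]$ and $x\in\R$,
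FBSDE \eqref{fbsde} with $\xi=x$ has exactly one solution
$(X^{t,x},Y^{t,x},Z^{t,x})$. The random function $u(t,x)=Y^{t,x}_t$ has a version
such that, for all $0\le t\le s\le T$ and $x,x'\in\R$,
\[
Y^{t,x}_s=u(s,X^{t,x}_s)\quad P\text{-a.s.},\qquad
|u^i(t,x)-u^i(t,x')|\le\ell_t|x-x'|,\quad i=1,\dots,n.
\]
In particular, $u(t,\cdot)$ is Lipschitz with the constant $\sqrt n\,\ell_0$, which
depends only on $n$, $K$ and $T$.
\end{theorem}

\begin{proof}
\emph{Step 1: existence and uniqueness.}
Fix $\xi\in L^2(\F_t)$ and put $F_\theta=\mathrm{Id}-\theta\Phi_\xi$ for
$\theta\in[0,1]$. Inequality \eqref{est2} reads
\[
\|y-y'\|\le C_2\|F_\theta(y)-F_\theta(y')\|.
\]
So every $F_\theta$ is injective. Suppose that $F_\theta$ maps onto $\cS^p$; its
inverse is then $C_2$-Lipschitz. For $\psi\in\cS^p$, the equation
$F_{\theta'}(y)=\psi$ is equivalent to
\[
y=F_\theta^{-1}\big(\psi+(\theta'-\theta)\Phi_\xi(y)\big).
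\]
By Lemma \ref{rep}, the right side is a contraction in $y$ whenever
$|\theta'-\theta|<1/(C_1C_2)$, and then $F_{\theta'}$ is onto as well. Starting
from $F_0=\mathrm{Id}$, we reach $F_1$ in finitely many steps. Thus $\Phi_\xi$ has
exactly one fixed point, and \eqref{fbsde} has exactly one solution
$(X^{t,\xi},Y^{t,\xi},Z^{t,\xi})$.

\smallskip
\emph{Step 2: the decoupling field.}
Apply \eqref{est1} with $\theta=1$ to the inputs $(\xi,Y^{t,\xi})$ and
$(\xi',Y^{t,\xi'})$. Here $\Delta y=\Delta Y$, so $D=0$. In particular,
\begin{equation}\label{pathwise}
|Y^{t,\xi,i}_t-Y^{t,\xi',i}_t|\le\ell_t|\xi-\xi'|\qquad P\text{-a.s.}
\end{equation}
Outside one null set, each component of $x\mapsto Y^{t,x}_t$ is therefore
$\ell_t$-Lipschitz on $\mathbb Q$. Let $u(t,\cdot)$ be the continuous extension to
$\R$, and let it be $0$ on the null set. By \eqref{pathwise}, almost surely
$|Y^{t,\xi,i}_t-u^i(t,x')|\le\ell_t|\xi-x'|$ for all $x'\in\mathbb Q$. Letting
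$x'\to\xi(\omega)$ gives
\[
Y^{t,\xi}_t=u(t,\xi)\quad P\text{-a.s.},
\qquad\text{for every }t\text{ and every }\xi\in L^2(\F_t).
\]
Constant $\xi$ shows that $u$ is a version of $Y^{t,x}_t$. The restriction of
$(X^{t,x},Y^{t,x},Z^{t,x})$ to $[s,T]$ is the solution started at time $s$ from
$X^{t,x}_s$, so $Y^{t,x}_s=u(s,X^{t,x}_s)$. This proves the theorem under (A1) and
(A2).

\smallskip
\emph{Step 3: removing the truncation under (A3).}
Let $(X,Y,Z)$ be the solution started from $(t,x)$ with generator $f_{K\ell}$. We
claim that $|Z^i_r|\le K\ell_r$ almost everywhere.

The coefficients are deterministic, so Step 1 on $[s,T]$ can also be carried out in
the augmented filtration of $(W_v-W_s)_{v\ge s}$. By uniqueness, $Y^{s,x'}_s$ is
almost surely constant for each $x'$, and we may take $u$ deterministic. For
$t\le r<s\le T$, Step 2 and the backward equation give
\[
\int_r^sZ^i_v\,dW_v+\big(Y^i_r-u^i(s,X_r)\big)
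=u^i(s,X_s)-u^i(s,X_r)+\int_r^sf^i_{K\ell}\,dv,
\]
with coefficients evaluated along the solution. The right side is bounded in
absolute value by $\ell_r|\int_r^s\sigma\,dW|+\int_r^sG_v\,dv$, where
$G=\ell_0|b|+|f^i_{K\ell}|\in\cH^2$. Multiply by $1_A$, where $A\in\F_r$. The two
terms on the left are then orthogonal in $L^2$, because the second is
$\F_r$-measurable. Taking $L^2$ norms and dividing by $\sqrt{s-r}$, we obtain
\[
\Big(E\Big[\frac{1_A}{s-r}\int_r^s|Z^i_v|^2dv\Big]\Big)^{1/2}
\le K\ell_r\,P(A)^{1/2}+\Big(E\int_r^sG_v^2\,dv\Big)^{1/2}.
\]
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $r$
the average of $|Z^i|^2$ over $[r,s]$ tends almost surely to $|Z^i_r|^2$ as
$s\downarrow r$. For such $r$, Fatou's lemma gives
$E[1_A|Z^i_r|^2]\le K^2\ell_r^2P(A)$ for all $A\in\F_r$. This proves the claim.

The truncation is thus inactive, and $(X,Y,Z)$ solves the original equation, with
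$Z$ bounded and with the same $u$. Finally, any two solutions with bounded $Z$ both
solve the equation with generator $f_\kappa$, for a large constant $\kappa$. That
equation satisfies (A1) with a larger $K$, so the two solutions coincide by Step 1.
\end{proof}

\begin{remark}
Under (A1) or (A2), the term $K^2\ell$ can be deleted from \eqref{ell},
\eqref{lip} and \eqref{signs}. Then $\ell$ is exactly the componentwise bound of
\cite[Theorem 3.4]{HL}. Under (A3) this term accounts for the fact that, on a long
interval, $Z$ may leave the ball of radius $8K^2\sqrt{dn}$ on which $f$ is assumed
$K$-Lipschitz in $x$.
\end{remark}

\begin{remark}
The identity $D=0$ in Step 2 also recovers the sign information in \cite{HL}: each
$u^i(t,\cdot)$ is almost surely non-decreasing under (M2)(i) and non-increasing
under (M2)(ii). Under (A2), the BMO property of $\int Z\,dW$ is part of (F2).
\end{remark}

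\end{document}
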